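# The Beckman–Quarles Theorem for Isotropic Quadratic Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be an isotropic quadratic space of dimension $n\ge3$ over an infinite field, and let $W$ be any $n$-dimensional quadratic space over any field. All forms are non-degenerate and all characteristics differ from $2$. We prove that:

(1) every map $V\to W$ preserving unit distance is a semilinear isometry followed by a translation, with no injectivity, surjectivity or continuity assumed,

(2) every algebraic relation over the prime field between the distances of finitely many points of $V$ is forced by a finite unit-distance graph,

(3) statement (1) also holds over all sufficiently large finite fields, and over local fields and global function fields the Euclidean spaces are the only anisotropic spaces with the Beckman–Quarles property,

(4) in ${\bf R}^n$ with a form of any signature that takes the value $1$, every definable isometry-invariant relation is forced by finite unit-distance graphs.

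---

A *quadratic space* is a finite-dimensional vector space with a non-degenerate quadratic form, over a field of characteristic $\ne2$. It is *isotropic* if the form vanishes on some non-zero vector. Let $(V,q)$ and $(W,Q)$ be quadratic spaces over fields $K$ and $L$. A map $f$ *preserves unit distance* if $q(x-y)=1$ implies $Q(f(x)-f(y))=1$. We call $f:V\to W$ *standard* if $g=f-f(0)$ is additive and there is a field homomorphism $\rho:K\to L$ with
$$g(\lambda x)=\rho(\lambda)g(x),\qquad Q(g(x))=\rho(q(x)).$$

Beckman and Quarles [1] proved that all unit-distance preserving self-maps of Euclidean ${\bf R}^n$, $n\ge2$, are standard. Tyszka [12] showed that each algebraic distance is already forced by a finite set, and he later studied other ground fields [13], [14]. For isotropic spaces over general fields, the analogue of [1] is known for bijections, see Lester [7] and Schröder [11]. For arbitrary maps it is known in special cases:

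- real Minkowski spaces (Benz [2], Lester [8]);
- the form $uv$ in the plane over most fields (see Schaeffer [10]);
- finite fields, under a congruence condition on the dimension (Radó [9]);
- ${\bf C}^2$, and ${\bf C}^n$ for continuous maps (Tyszka, see [14]).

For the anisotropic spaces ${\bf Q}^n$ see [4]. The usual tools are regular simplices and the ordering of ${\bf R}$. A general isotropic space has no ordering and may not even contain an equilateral triangle. Theorem 1 covers all isotropic spaces of dimension at least three over infinite fields. To our knowledge it is new already for ${\bf C}^n$, for $p$-adic forms and for indefinite rational forms.

**Theorem 1.** *Let $V$ be an isotropic quadratic space of dimension $n\ge3$ over an infinite field $K$, and let $W$ be a quadratic space of dimension $n$ over a field $L$. Then every map $f:V\to W$ preserving unit distance is standard.*

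*Proof.* There are four parts. After the preliminaries of part 1, we show in part 2 that a suitable limit of the maps $f\circ\gamma$, with $\gamma$ an isometry, is non-degenerate. The averaging used there is in the spirit of Furstenberg's correspondence principle and of Davies' colouring theorem [5]. In part 3 a version of von Staudt's argument shows that the limit is standard. In part 4 this information is spread from a finite set to all of $V$, starting from the easy, supercritical case of bootstrap percolation [3].

### 1. Elementary facts

We write $x\sim y$ if $x$ and $y$ are at unit distance, $N(x)=\{y:y\sim x\}$, and $\langle\,,\rangle$ for the bilinear forms. The words *open*, *dense* and *dimension* refer to the Zariski topology, and *generic* means "in a suitable non-empty open set". Recall that a smooth quadric of positive dimension is irreducible, and that its $K$-points are dense as soon as there is one.

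We may assume that $L$ is algebraically closed. Being standard is a first-order property of $f$. So, passing to an ultrapower, we may also assume that $K$ is not algebraic over a finite field. Choose coordinates $x=(u,v,w)\in K\times K\times K^{n-2}$ with
$$q(x)=uv+q_0(w),\qquad q_0(w)=\sum\delta_iw_i^2,\quad \delta_i\ne0 .$$
The field $K$ is a directed union of infinite finitely generated subfields containing the $\delta_i$, and it suffices to treat each of them. So **we assume that $K$ is infinite and finitely generated**; in particular it is countable.

Put $e=(1,0,0)$. For $v\neq0$ the vectors
$$s_v(w)=\Big(\frac{1-q_0(w)}{v},\,v,\,w\Big)$$
are unit vectors. They generate $V$ as a group, because $s_v(w)-s_v(-w)=(0,0,2w)$ and
$$s_v(w+w')-s_v(w)-s_v(w')+s_v(0)=-\frac{2\langle w,w'\rangle}{v}\,e. \tag{1}$$

A *level* is a hyperplane $v=\text{const}$. If $y$ is outside a level $X$, then $N(y)\cap X$ is a paraboloid, and it spans $X$ affinely.

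Let $G$ be the group of isometries generated by the translations and by
$$\text{boosts: }\ (u,v,w)\mapsto(u-2\langle w,h\rangle-vq_0(h),\ v,\ w+vh),$$
$$\text{dilations: }\ (u,v,w)\mapsto(\lambda u,\ v/\lambda,\ w).$$
It is solvable, hence amenable, and it permutes the levels. The following facts are immediate.

(G1) Two pairs $(x,y)$, each lying in two different levels, are $G$-equivalent if they have the same value of $q(x-y)$.

(G2) For fixed $w\ne0$, all pairs with difference $(u,0,w)$, $u\in K$, are $G$-equivalent.

(G3) An *axis* in a level $X$ is a hyperplane $\Pi\subset X$ of the form $u=\ell(w)$ with $\ell$ affine. A translation and a boost carry $\Pi$ to $\{u=v=0\}$. Conjugating the dilations, we get a group $H_\Pi=\{h_\lambda:\lambda\in K^*\}$ that fixes $\Pi$ pointwise and preserves $X$. If $x\in X\setminus\Pi$ and $y\notin X$, then $q(h_\lambda x-y)$ is a non-constant affine function of $\lambda$.

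### 2. An ample limit

Call a unit-distance preserving map $F$ *ample* if it is injective and, for every $y$, maps each non-empty open subset of $N(y)$ onto a dense subset of $N(F(y))$. We shall construct an ample ultralimit of the maps $f\circ\gamma$, $\gamma\in G$.

A *mean* is a finitely additive probability measure defined on all subsets. The affine group of $K$ is solvable, so we can fix a mean $\nu$ on $K$ invariant under all maps $t\mapsto at+b$, $a\ne0$. Finite sets are $\nu$-null.

Consider the $(n+2)$-dimensional space of functions on $W$ spanned by $Q$ and the affine functions. A *section of rank $r$* is an $r$-dimensional subspace of it. We denote a section and its zero set by the same letter $Z$. The set $Z$ has at most two irreducible components, and $\dim Z\le n-1$ if $r\ge1$. If $a\in Z$, then $Z\cap N(a)$ is a section of rank $r+1$, because the function $Q(x-a)-1$ does not vanish at $a$.

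Say that $r$ is *heavy* if there is $\eta>0$ with the following property. For every finite non-empty family $\Phi$ of points of $V$, repetitions allowed, there are $\gamma\in G$ and a section $Z$ of rank $r$ such that $f(\gamma x)\in Z$ for at least $\eta|\Phi|$ members $x$ of $\Phi$. The rank $0$ is heavy and the rank $n+2$ is not. Let $r$ be the largest heavy rank, and fix a corresponding $\eta$.

Let $\Omega$ be the set of pairs $\omega=(\gamma,Z)$ with $\gamma\in G$ and $Z$ of rank $r$. The group $G$ acts on $\Omega$ by $(\gamma,Z)g=(\gamma g,Z)$. Put
$$f_\omega=f\circ\gamma,\qquad A_x=\{\omega: f_\omega(x)\in Z\}.$$
Take right Følner sets $\Psi_j\subset G$ and apply heaviness to the family $(g(0))_{g\in\Psi_j}$, obtaining $\omega_j\in\Omega$. An ultralimit of the uniform measures on the sets $\omega_j\Psi_j$ is a $G$-invariant mean $\mu$ on $\Omega$. The number $\mu(A_x)$ does not depend on $x$ and is at least $\eta$.

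**Lemma 1.** *If $x$ and $y$ lie in different levels, then $\mu(A_x\cap A_y)\ge\eta^2$.*

*Proof.* Let $a_x$ be the indicator function of $A_x$, and use the semi-inner product defined by $\mu$. Fix $c\in K$ and put $b_x=a_x-a_{x+ce}$. Conjugates of boosts that fix $y$ move $x$ to infinitely many points $x_j$ of its level with distinct $w$-coordinates. They commute with translation by $ce$, so all the products $(b_{x_j},a_y)$ equal $(b_x,a_y)$. By (G2) the $b_{x_j}$ are pairwise orthogonal, and Bessel's inequality gives $(b_x,a_y)=0$.

The number $q(x+ce-y)$ takes every value as $c$ varies. By (G1), $(a_x,a_y)$ is therefore the same number $a$ for all pairs in different levels. Summing the $a_x$ over $M$ points in distinct levels, we get $(M\eta)^2\le M+M(M-1)a$. Let $M\to\infty$. ∎

For $x,y$ in different levels with $q(x-y)=t$, put
$$p(t)=\mu\{\omega\in A_x\cap A_y:\ f_\omega(x)\sim f_\omega(y)\}.$$
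This is well defined by (G1).

**Lemma 2.** *For every $\varepsilon>0$ the set $T_\varepsilon=\{t:p(t)\ge\varepsilon\}$ is $\nu$-null.*

*Proof.* Suppose that $\nu(T_\varepsilon)=\tau>0$. Given $\Phi$, choose a level that misses $\Phi$, and let $x$ run along a line of direction $e$ in that level. Each $q(x-y)$, $y\in\Phi$, is a non-constant affine function on this line. Averaging over $\nu$, we find $x$ such that $q(x-y)\in T_\varepsilon$ for at least $\tau|\Phi|/2$ members $y$.

Averaging over $\mu$, we then find $\omega\in A_x$ such that $f_\omega(y)\in Z\cap N(f_\omega(x))$ for at least $\varepsilon\tau|\Phi|/3$ members $y$. Hence $r+1$ is heavy, a contradiction. ∎

**Lemma 3.** *Let $\Pi$ be an axis in a level $X$, let $x\in X\setminus\Pi$ and $y\notin X$, and let $E\subseteq A_x\cap A_y$. Suppose that for each $\omega$ the set $\{h\in H_\Pi:\omega h\in E\}$ splits into at most two classes, such that $f_\omega(hx)\sim f_\omega(h'y)$ whenever $h,h'$ are in the same class. Then $\mu(E)=0$.*

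*Proof.* Suppose that $\mu(E)=\kappa>0$. Take an integer $M\ge3/\kappa$ and put $\varepsilon=\kappa/(3M^2)$. By (G3) and Lemma 2, we can choose $h_1,\dots,h_M\in H_\Pi$ successively so that $q(h_ix-h_jy)\notin T_\varepsilon$ whenever $i>j$.

The mean number of indices $i$ with $\omega h_i\in E$ is $M\kappa$. So there are at least three such indices on a set of measure at least $(M\kappa-2)/M\ge\kappa/3$. For each $\omega$ in this set, two indices $i>j$ belong to the same class. Then $\omega\in A_{h_ix}\cap A_{h_jy}$ and $f_\omega(h_ix)\sim f_\omega(h_jy)$. But the $\omega$ for which this holds for some $i>j$ have measure less than $M^2\varepsilon=\kappa/3$. ∎

*We claim that $r=0$.* Suppose that $r\ge1$. Fix a level $X$ and a point $y\notin X$. Choose $M>n/\eta^2$ points of $N(y)\cap X$ such that any $n$ of them are affinely independent, and any $n-1$ have affinely independent $w$-coordinates. By Lemma 1, some $n$ of them, say $x_1,\dots,x_n$, satisfy
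$$\mu(A_y\cap A_{x_1}\cap\dots\cap A_{x_n})>0 .$$
Put $Z_0=Z$ and $Z_j=Z_{j-1}\cap N(f_\omega(x_j))$. For $\omega$ in the above intersection, all these sections contain $f_\omega(y)$. Since $\dim Z_0\le n-1$, the local dimension at $f_\omega(y)$ cannot drop $n$ times. Hence, for some $j$, the following set $E$ has positive measure: the set of $\omega\in A_{x_j}\cap A_y$ for which $Z_{j-1}$ has a component $C$ with
$$f_\omega(y)\in C\subseteq N(f_\omega(x_j)).$$

Let $\Pi$ be the axis spanned by the $x_i$, $i\ne j$. It does not contain $x_j$. The section $Z_{j-1}$ is the same for $\omega$ and for $\omega h$, $h\in H_\Pi$. Sort the $h$ with $\omega h\in E$ according to the component $C$. Lemma 3 gives $\mu(E)=0$, a contradiction.

Thus $r=0$. From now on $\Omega=G$ and $A_x=G$ for all $x$.

*We claim that for $x\ne y$ the set $E=\{\gamma:f(\gamma x)=f(\gamma y)\}$ is $\mu$-null.* Let $X$ be the level of $x$, and choose an axis $\Pi\subset X$ containing $x$ but not $y$. Choose $z\sim y$ so that one of the points $y,z$ lies in $X\setminus\Pi$ and the other lies outside $X$. If $h,h'\in H_\Pi$ and $\gamma h,\gamma h'\in E$, then $f(\gamma hy)=f(\gamma x)=f(\gamma h'y)$. This point is at unit distance from both $f(\gamma hz)$ and $f(\gamma h'z)$. So Lemma 3, with a single class, applies to the pair $y,z$.

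We now pass to the limit. Enumerate all triples $(X_j,O_j,Y_j)$, $j\ge1$, where $X_j$ is a level, $O_j$ is a non-empty open subset of $X_j$, and $Y_j$ is a finite set disjoint from $X_j$. The set $O_j$ contains all but finitely many points of some line of direction $e$. By Lemma 2 there is $x_j\in O_j$ with
$$\sum_{y\in Y_j}p(q(x_j-y))<2^{-j-1}.$$
Consider the following conditions on $\gamma$:
$$f(\gamma x_j)\not\sim f(\gamma y)\quad(j\ge1,\ y\in Y_j),\qquad f(\gamma x)\ne f(\gamma y)\quad(x\ne y).$$
Any finitely many of them hold together on a set of measure at least $1/2$. So some ultrafilter on $G$ contains each of the sets they define.

Let $L^*$ and $W^*$ be the corresponding ultrapowers, and define $F:V\to W^*$ by $F(x)=(f(\gamma x))_{\gamma}$. Then $F$ preserves unit distance, is injective, and has the following property.

(C) *If $O$ is a non-empty open subset of a level $X$, and $Y$ is a finite set disjoint from $X$, then some $x\in O$ satisfies $F(x)\not\sim F(y)$ for all $y\in Y$.*

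It remains to show that $F$ is ample. Let $X$ be a level; after a translation, $X=\{v=0\}$. The coordinates
$$a=u+\frac{q_0(w)-1}{v},\qquad b=\frac wv,\qquad c=\frac1v$$
identify $V\setminus X$ with the subset $\{c\ne0\}$ of $K^n$. For $x=(u',0,w')\in X$, the set $N(x)\setminus X$ becomes the hyperplane
$$a-2\langle b,w'\rangle+c\,q_0(w')=u' .$$

Let $M\subseteq K^n$ be an affine subspace of dimension $k$, and let $O$ be a non-empty open subset of $M\cap\{c\neq0\}$. We show by induction on $k$ that $\dim\overline{F(O)}\ge k$. This is clear for $k=0$.

For $k\ge1$, choose a finite set $Y\subset O$ whose image meets every component of $\overline{F(O)}$. The functions $1,w'_i,q_0(w')$ are linearly independent. So for generic $x\in X$ the hyperplane $N(x)$ cuts $M$ properly and meets $O$. By (C) we can also arrange that $N(F(x))$ misses $F(Y)$. Then $N(F(x))$ contains no component of $\overline{F(O)}$, and therefore
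$$\dim\overline{F(O)}>\dim\overline{F(O\cap N(x))}\ge k-1 .$$

Now take $M=N(y)$, where $X$ is the level of $y$. The sphere $N(F(y))$ is irreducible of dimension $n-1$, so $F$ is ample.

### 3. Ample maps

**Lemma 4.** *Let $*$ be addition on $K$ or multiplication on $K^*$. Let $\phi_1,\phi_2,\phi_3$ be functions, defined outside finite sets and with values in an abelian group, such that $\phi_1(a)+\phi_2(b)=\phi_3(a*b)$ for generic $(a,b)\in K^2$. Then there is a homomorphism $\theta$ such that each $\phi_i-\theta$ is constant outside a finite set.*

*Proof.* Let $b,b'$ lie outside a suitable fixed finite set, and write $b'=b*c$. Then $\phi_2(b')-\phi_2(b)=\phi_1(a*c)-\phi_1(a)$ for all but finitely many $a$. So this difference depends only on $c$, and it defines a homomorphism $\theta(c)$. This gives the claim for $\phi_2$, by symmetry for $\phi_1$ with the same $\theta$, and hence for $\phi_3$. ∎

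The next statement does not use isotropy.

**Proposition.** *Let $V$ be a quadratic space of dimension $n\ge3$ over an infinite field $K$, generated as a group by its unit vectors. Let $W$ have dimension $n$ over an algebraically closed field $L$. Then every ample map $F:V\to W$ is standard.*

*Proof.* Fix $y\sim z$. After translations, $y=0$ and $F(y)=0$. Write $s=z$, $\sigma=F(z)$ and $S=N(0)$. We use the same symbol for a projective point and a vector representing it. Put
$$D=\{d\in{\bf P}(V):\ q(d)\ne0,\ \langle s,d\rangle\ne0,\ d\ne s\},\qquad m(d)=\frac{2\langle s,d\rangle}{q(d)}\,d .$$
Then $s-m(d)\in N(y)$ and $m(d)\in N(z)$, and
$$q(s-m(d)-m(d'))=1+2\langle m(d),m(d')\rangle .$$
Since $F$ is injective, we can define $\alpha,\beta:D\to{\bf P}(W)$ by
$$\alpha(d)=\sigma-F(s-m(d)),\qquad\beta(d)=F(m(d)).$$
The diagonals of a rhombus are orthogonal, so
$$d\perp d'\ \Longrightarrow\ \alpha(d)\perp\beta(d'). \tag{2}$$
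Replacing $F(x)$ by $\sigma-F(s-x)$ interchanges $\alpha$ and $\beta$, so we may argue by symmetry.

**(a) The maps $\alpha,\beta$ are injective, and the converse of (2) holds.**

By ampleness, $\beta$ maps every non-empty open subset of $D$ onto a dense set. We can thus repeat the induction that ends part 2. We cut with the hyperplanes $d'^\perp$, choosing $d'$ generic and $\beta(d')$ non-orthogonal to finitely many given points. This shows that $\alpha$ maps a non-empty open subset of $M\cap D$, where $M$ is a projective subspace, onto a set whose closure has dimension at least $\dim M$. For $d'\in D$ the hyperplane $d'^\perp$ meets $D$. Consequently,

(3) *$\alpha$ maps every non-empty open subset of $d'^\perp\cap D$ onto a dense subset of $\beta(d')^\perp$.*

Suppose that $\alpha(d)\perp\beta(d')$ but $d\not\perp d'$. For generic $d_2,\dots,d_{n-1}\in d'^\perp\cap D$, the point $d''$ orthogonal to $d,d_2,\dots,d_{n-1}$ is a generic point of $d^\perp$, so it lies in $D$. By (3) we can choose the $d_i$ one at a time so that, in addition, $\alpha(d),\alpha(d_2),\dots,\alpha(d_{n-1})$ are independent. Then (2) gives $\beta(d'')=\beta(d')$, although $d''\ne d'$.

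The three distinct points $0$, $F(m(d'))$, $F(m(d''))$ of the sphere $N(\sigma)$ are now collinear. Hence $\beta(d')$ is isotropic. So the converse of (2) holds whenever $\beta(d')$ is not isotropic.

Given $d\ne d_1$ in $D$, the symmetric form of (3) provides $d'\in D$ with $d'\perp d$, $d'\not\perp d_1$ and $\beta(d')$ not isotropic. Then $\beta(d')$ is orthogonal to $\alpha(d)$ but not to $\alpha(d_1)$. Thus $\alpha$ is injective, and by symmetry so is $\beta$. The equality $\beta(d'')=\beta(d')$ above is therefore impossible, which proves (a).

**(b) The map $\alpha$ is generically semilinear.**

Choose a basis $d_1,\dots,d_n$ of $V$ such that it and its dual basis $d_1^*,\dots,d_n^*$ lie in $D$. By (a), the $\alpha(d_i)$ and the $\beta(d_i^*)$ are dual bases of $W$ up to scalars. For generic $d$ the coordinates
$$x_i=\langle d,d_i^*\rangle,\qquad a_i=\langle\alpha(d),\beta(d_i^*)\rangle$$
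are non-zero, and $d'=x_jd_i^*-x_id_j^*$ lies in $D$ for all $i\neq j$. By (2),
$$\beta(d')=a_j\beta(d_i^*)-a_i\beta(d_j^*).$$
Hence $a_i/a_j=\rho_{ij}(x_i/x_j)$, where $\rho_{ij}$ is an injective function defined outside a finite set. For distinct $i,j,k$ we have $\rho_{ij}(a)\rho_{jk}(b)=\rho_{ik}(ab)$ generically. Lemma 4 yields an injective homomorphism $\rho:K^*\to L^*$ and constants $c_i\neq0$ such that, for generic $d$,
$$(a_1:\dots:a_n)=(c_1\rho(x_1):\dots:c_n\rho(x_n)).$$

Apply (2) to a fixed generic $d'$ and rescale the $x_i$. We get a non-trivial relation $\sum\kappa_i\rho(y_i)=0$ for generic points of the hyperplane $\sum y_i=0$. Interchanging two variables shows that all the $\kappa_i$ are equal. Fix $y_4,\dots,y_n$ and apply Lemma 4. It gives $\rho=\theta+c$ outside a finite set, where $\theta$ is additive and $c$ is constant.

For $\lambda\in K^*$, the additive function $a\mapsto\theta(\lambda a)-\rho(\lambda)\theta(a)$ equals $(\rho(\lambda)-1)c$ outside a finite set, so it vanishes identically. It follows that $c=0$ and $\rho=\theta$. Thus $\rho$ is a field homomorphism.

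Regard $V$ as a subset of $V_L=V\otimes_\rho L$; the induced Zariski topology is the original one. We have found a linear isomorphism $T:V_L\to W$ with $\alpha(d)=Td$ for generic $d$. By (2), $\beta(d)=T'd$ for generic $d$, where $T'$ is the inverse of the adjoint of $T$.

**(c) The map $F$ is generically projective on $S$.**

For generic $d$ we have
$$F(s-m(d))=\sigma-\frac{2\langle\sigma,Td\rangle}{Q(Td)}\,Td. \tag{4}$$
The homogeneous coordinates of $s-m(d)$ and of its image are bases of the following $(n+1)$-dimensional spaces of quadratic forms in $d$:
$$\mathcal L=L\,q+\langle s,\cdot\rangle\,V_L^\vee,\qquad \mathcal L'=L\,(Q\circ T)+\langle\sigma,T\cdot\rangle\,V_L^\vee .$$
Here $V_L^\vee$ is the space of linear forms.

The set $S+S$ is dense in $V$. For generic $x$ in it, $S\cap N(x)$ is a smooth hyperplane section of $S$ with a $K$-point, and it corresponds to an irreducible form in $\mathcal L$. Since $F(x)\ne0$, the map $F$ sends this section into a hyperplane. So a non-zero member of $\mathcal L'$ vanishes on a dense set of zeros of that form, and the form belongs to $\mathcal L'$. These forms span $\mathcal L$. Hence $\mathcal L=\mathcal L'$.

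Therefore there is a projective isomorphism $P$, between the projective closures of $V_L$ and $W$, which carries unit sphere to unit sphere and agrees with $F$ at generic points of $S$.

The subspaces $\langle s,\cdot\rangle V_L^\vee$ and $\langle\sigma,T\cdot\rangle V_L^\vee$ of $\mathcal L$ meet in dimension at least $n-1\ge2$. So the linear forms $\langle s,\cdot\rangle$ and $\langle\sigma,T\cdot\rangle$ are proportional, and the two subspaces coincide. They correspond to the hyperplanes through $s$ and through $\sigma$, whence $P(s)=\sigma$.

By symmetry, $\langle\sigma,T'\cdot\rangle$ is also proportional to $\langle s,\cdot\rangle$. This means that $Ts$ is proportional to $\sigma$. Evaluating the right side of (4) at $d=s$, we get $P(-s)=-\sigma$.

**(d) Conclusion.**

Keep $y$ fixed and let $s$ vary over $S$. The resulting pairs $(\rho,P)$ all describe $F$ at generic points of $S$. Comparing cross-ratios on a generic conic in $S$ shows that any two of the homomorphisms $\rho$ agree outside a finite set, hence everywhere. Then the maps $P$ agree too.

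So a single $P$ satisfies $P(s)=F(s)$ and $P(-s)=-P(s)$ for all $s\in S$. It intertwines the involutions $x\mapsto-x$, and hence it respects the origin and the hyperplane at infinity. Thus $P$ is linear, and it is an isometry because it respects the unit spheres.

We have shown that for every $y$ there is a semilinear isometry $g_y$ with
$$F(y+s)-F(y)=g_y(s)\qquad(s\in S).$$
Let $z=y+s$. Then $T$ is proportional to $g_y$, and hence so is $T'$. By symmetry $T'$ is proportional to $g_z$. Since $g_y(s)=\sigma=g_z(s)$, we obtain $g_y=g_z$. As $S$ generates $V$, all the maps $g_y$ coincide with $F-F(0)$. ∎

### 4. From a finite set to the whole space

We return to $f$. By parts 2 and 3, its limit $F$ is standard.

Let $R=\mathbf Z[r_1,\dots,r_k]\subset K$ be a subring that has field of fractions $K$ and contains $1/2$ and all $\delta_i^{\pm1}$. Let $e_1,\dots,e_{n-2}$ be the standard basis of $K^{n-2}$, and put
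$$\Delta=\{0,-e_1,e_1,e_2,\dots,e_{n-2}\},\qquad s(w)=s_{2\delta_1}(w),\qquad [w,w']=\langle w,w'\rangle/\delta_1 .$$
Let $M$ be the group generated by the $e_i$ and the $r_je_1$, and let $\Lambda_0\subset R^n$ be the group generated by $s(M)$. By (1), $\Lambda_0$ is finitely generated.

*There is a finite set $\Phi\subseteq\Lambda_0$ from which all of $\Lambda_0$ can be reached by the following move: adjoin $x$ if, for some $w\in M$ and some fixed sign, all the points $x\pm s(w+h)$, $h\in\Delta$, are present.*

In positive characteristic take $\Phi=\Lambda_0$. In characteristic $0$, view $\Lambda_0$ as a full lattice in a Euclidean space. For each unit vector $\xi$ of that space, $w\mapsto\xi\cdot s(w)$ is a non-zero real polynomial on the lattice $M$. It therefore has constant non-zero sign on some translate $w+\Delta$. By compactness, finitely many such $w$ serve for all $\xi$, with a uniform margin.

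Taking $\xi=x/|x|$, we see that each sufficiently distant $x\in\Lambda_0$ can be adjoined using only points closer to the origin. So the lattice points of a large ball form a suitable $\Phi$.

The ring $R$ is finitely presented and $\Phi$ is finite. By Łoś's theorem, the standardness of $F$ therefore gives the following, after we replace $f$ by $x\mapsto f(\gamma x)-f(\gamma0)$ for a suitable $\gamma\in G$. There are a ring homomorphism $\rho:R\to L$ and a $\rho$-semilinear map $g:R^n\to W$ such that
$$Q\circ g=\rho\circ q,\qquad f=g\ \text{ on }\Phi .$$
Let $\mathfrak p=\ker\rho$, and extend $\rho$ and $g$ to the local ring $\mathcal O=R_{\mathfrak p}$ and to $\mathcal O^n$. Put
$$\Gamma=\{x\in\mathcal O^n:f(x)=g(x)\}.$$

**Lemma 5.** *Let $v,\pi$ be units of $\mathcal O$, let $w\in\mathcal O^{n-2}$ and let $x\in\mathcal O^n$. If $x-s_v(w+\pi h)\in\Gamma$ for all $h\in\Delta$, then $x\in\Gamma$. The same holds with $+$ in place of $-$.*

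*Proof.* Both $f(x)$ and $g(x)$ are at unit distance from the $n$ points $g(x-s_v(w+\pi h))$. These points span a hyperplane parallel to $g(e)^\perp$, because the second difference of $s_v$ along $\pi e_1$ is a unit multiple of $e$. Hence $f(x)=g(x)+c\,g(e)$ for some $c\in L$. Then
$$1=Q\big(g(s_v(w))+c\,g(e)\big)=1+c\,\rho(v),$$
so $c=0$. For the other sign, use $-s_v(w)=s_{-v}(-w)$. ∎

By the choice of $\Phi$, we get $\Lambda_0\subseteq\Gamma$. Let $\Lambda$ be a maximal group with $\Lambda_0\subseteq\Lambda\subseteq\Gamma$, and put $I=\{t\in\mathcal O:te\in\Lambda\}$.

Suppose that $s(w+\pi h)-s(w)\in\Lambda$ for all $h\in\Delta$. Then Lemma 5 passes from each coset $\Lambda+j\,s(w)$ to the two neighbouring ones, so $s(w)\in\Lambda$ by maximality. In view of (1), this gives the following rule for $w\in\mathcal O^{n-2}$ and a unit $\pi$:

(5) *if $s(\pi h)\in\Lambda$ and $[w,\pi h]\in I$ for all $h\in\Delta$, then $s(w)\in\Lambda$.*

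Moreover, by (1), $[w,w']\in I$ whenever $s(w)$, $s(w')$ and $s(w+w')$ lie in $\Lambda$. In particular $1,r_1,\dots,r_k\in I$.

By (5) with $\pi=1$, we have $s(te_1)\in\Lambda$ for all $t\in I$. Hence $I$ is closed under multiplication, and so $R\subseteq I$. Now (5) with $\pi=1$ gives $s(R^{n-2})\subseteq\Lambda$. Applying (5) once more, with $\pi\in R\setminus\mathfrak p$ a common denominator of $w$, we get $s(\mathcal O^{n-2})\subseteq\Lambda$. Consequently $I=\mathcal O$, and $\Lambda$ contains $\mathcal O\times\{0\}\times\mathcal O^{n-2}$.

By Lemma 5, $\Gamma$ contains all points of $\mathcal O^n$ whose coordinate $v$ is a unit, and then all those for which $v-1$ is a unit. As $\mathcal O$ is local, $\Gamma=\mathcal O^n$.

Finally, suppose that $0\ne\pi\in\mathfrak p$. The point $y=(1/\pi,\pi,0)\in V$ is at unit distance from $(0,\pi q_0(w),w)\in\mathcal O^n$ for $w=0,\pm e_1$. So $f(y)$ is at unit distance from $0$ and from $\pm g(0,0,e_1)$. This forces $\rho(\delta_1)=0$, which is impossible because $\delta_1$ is a unit of $R$.

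Therefore $\mathfrak p=0$ and $\mathcal O=K$, so $f=g$ on $V$. Theorem 1 is proved. ∎

**Remark 1.** Rescaling the forms, we may replace $1$ by any non-zero squared distance. In Minkowski space this covers both timelike and spacelike distances.

**Remark 2.** Theorem 1 fails for $\dim W=n+2$. Give $W=V\oplus K^2$ the form $q(x)+ab$, and put $\hat x=(x,1,\frac12-q(x))$. Then $Q(\hat x)=\frac12$ and $2\langle\hat x,\hat y\rangle=1-q(x-y)$. So $x\mapsto\pm\hat x$ preserves unit distance for every choice of signs.

Because the target field in Theorem 1 is arbitrary, the theorem has a discrete form.

**Theorem 2.** *Let $V$ be as in Theorem 1, and let $x_1,\dots,x_m\in V$. Suppose that the numbers $q(x_i-x_j)$ satisfy a system of polynomial equations and inequations with integer coefficients. Then there is a finite set $S\subset V$, containing the $x_i$, with the following property. For every unit-distance preserving map $f$ from $S$ to an $n$-dimensional quadratic space over any field, the numbers $Q(f(x_i)-f(x_j))$ satisfy the same system.*

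*Proof.* Otherwise each finite $S$ admits a counterexample. An ultraproduct of these counterexamples is a unit-distance preserving map defined on all of $V$ that violates the system. By Theorem 1 it transforms distances by a field embedding, which preserves the system. ∎

**Corollary.** *Let $q=\sum x_i^2$ on ${\bf C}^n$, $n\ge3$, and let $x,y\in{\bf C}^n$. There is a finite set containing $x,y$ on which all unit-distance preserving maps to ${\bf C}^n$ preserve $q(x-y)$ if and only if $q(x-y)$ is rational.*

*Proof.* Sufficiency follows from Theorem 2. For necessity, every complex number outside ${\bf Q}$ is moved by some automorphism of ${\bf C}$, which we apply to the coordinates. ∎

Say that $V$ has the *Beckman–Quarles property* if all its unit-distance preserving self-maps are standard.

**Theorem 3.** *Let $V$ be a quadratic space of dimension $n\ge3$ over $K$ whose form takes the value $1$.*

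*(i) If $K$ is finite and $|K|$ exceeds a bound depending only on $n$, then the conclusion of Theorem 1 holds for $V$.*

*(ii) If $K$ is a local field or a global function field, then $V$ has the Beckman–Quarles property if and only if $V$ is isotropic or $K={\bf R}$.*

*Proof.* (i) Such a space is isotropic, and being standard is a first-order property. An ultraproduct of counterexamples with $|K|\to\infty$ would contradict Theorem 1.

(ii) Sufficiency follows from Theorem 1 and [1]. Let $V$ be anisotropic and $K\ne{\bf R}$. Then $V$ is anisotropic over some non-archimedean completion of $K$; in the global case this is the Hasse–Minkowski theorem [6]. In that completion the unit vectors are bounded, so they generate a proper subgroup $\Lambda$ of $V$. Translate the points of $\Lambda$ by a vector outside $\Lambda$, and fix all other points. This map preserves unit distance and is not injective. ∎

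The last theorem extends Theorem 1 of [12] to every signature when $n\ge3$. For the Euclidean form it gives the statement conjectured at the end of [12], in those dimensions. We claim no priority for the Euclidean case, which is close to known universality results for linkages.

**Theorem 4.** *Let $q=\sum\pm x_i^2$ on ${\bf R}^n$, $n\ge3$, with at least one plus sign. Let $X\subseteq({\bf R}^n)^m$ be invariant under the isometries of $q$ and definable without parameters in the language of ordered fields. Then each $(x_1,\dots,x_m)\in X$ lies in a finite set $S\subset{\bf R}^n$ such that every unit-distance preserving map $f:S\to{\bf R}^n$ satisfies $(f(x_1),\dots,f(x_m))\in X$.*

*Proof.* Otherwise an ultraproduct gives a unit-distance preserving map $F:{\bf R}^n\to({}^*{\bf R})^n$ with $(F(x_1),\dots,F(x_m))\notin{}^*X$, where ${}^*{\bf R}$ is an ultrapower of ${\bf R}$. We may assume that $F(0)=0$.

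We claim that $F$ is standard. For indefinite $q$ this is Theorem 1. For definite $q$ the values of $F$ are finite, and the standard part of $F$ is an isometry by [1]. Hence $F$ is injective.

Suppose that a polynomial vanishes on the image of a non-empty open subset of $N(y)$, but not on the whole target sphere. We may assume that $F(y)=0$ and that the coefficients lie in ${}^*{\bf R}$. Reduce the polynomial modulo the equation of the sphere, so that it has degree at most $1$ in the first variable. Scale it so that its largest coefficient has absolute value $1$. Its standard part is then a non-zero polynomial, of degree at most $1$ in the first variable, that vanishes on the real sphere. This is impossible. So $F$ is ample over the algebraic closure of ${}^*{\bf R}$, and the Proposition proves the claim.

Thus $F$ is a coordinatewise field embedding ${\bf R}\to{}^*{\bf R}$ followed by an isometry. By Tarski's theorem, an embedding of real closed fields is elementary, and ${}^*X$ is invariant under isometries. So $F$ maps $X$ into ${}^*X$, a contradiction. ∎

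Our method does not settle the following two statements.

**Conjecture.** (1) Theorem 1 remains true for $\dim W=n+1$. (2) Over a number field, a space of dimension at least three whose form takes the value $1$ has the Beckman–Quarles property if and only if it is isotropic at every finite place.

By Remark 2, statement (1) would be sharp. In (2), necessity follows as in Theorem 3, and Theorem 1 leaves open only the forms that are definite at some real place.

### References

1. F. S. Beckman and D. A. Quarles Jr., On isometries of Euclidean spaces, *Proc. Amer. Math. Soc.* 4 (1953), 810–815.
2. W. Benz, Eine Beckman-Quarles-Charakterisierung der Lorentztransformationen des ${\bf R}^n$, *Arch. Math.* 34 (1980), 550–559.
3. B. Bollobás, P. Smith and A. Uzzell, Monotone cellular automata in a random environment, *Combin. Probab. Comput.* 24 (2015), 687–722.
4. R. Connelly and J. Zaks, The Beckman-Quarles theorem for rational $d$-spaces, $d$ even and $d\ge6$, in *Discrete Geometry*, Dekker, New York, 2003.
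5. J. Davies, Chromatic number of spacetime is infinite, preprint, 2023.
6. O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, Berlin, 1963.
7. J. A. Lester, Transformations of $n$-space which preserve a fixed square-distance, *Canad. J. Math.* 31 (1979), 392–395.
8. J. A. Lester, The Beckman-Quarles theorem in Minkowski space for a spacelike square-distance, *Arch. Math.* 37 (1981), 561–568.
9. F. Radó, On mappings of the Galois space, *Israel J. Math.* 53 (1986), 217–230.
10. H. Schaeffer, Der Satz von Benz-Radó, *Aequationes Math.* 31 (1986), 300–309.
11. E. M. Schröder, Zur Kennzeichnung der Lorentz-Transformationen, *Aequationes Math.* 19 (1979), 134–144.
12. A. Tyszka, Discrete versions of the Beckman-Quarles theorem, *Aequationes Math.* 59 (2000), 124–133.
13. A. Tyszka, Mappings from ${\bf R}^n$ to ${\bf F}^n$ which preserve unit Euclidean distance, where ${\bf F}$ is a field of characteristic 0, arXiv:math/0305232.
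14. A. Tyszka, The Beckman-Quarles theorem for continuous mappings from ${\bf C}^n$ to ${\bf C}^n$, *Aequationes Math.* 72 (2006), 78–88.
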